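\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2cm,right=2.5cm,left=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[2-Elongated Plane Partitions and Powers of 3]{2-Elongated Plane Partitions and Powers of 3: A Short Proof From Jacobi's Triple Product}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Smoot proved a sharpened form of a conjecture of Andrews and Paule on the divisibility of the 2-elongated plane partition function $d_2(n)$ by powers of 3. His proof uses the localization method and substantial machine computation. We give a short proof of his congruences, and of his rational expressions for the associated generating functions, which can be checked entirely by hand. It rests on a closed formula for the operator $U_3$, and assumes only Jacobi's triple product identity.
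\end{abstract}

\maketitle

\section{Introduction}

\subsection{2-Elongated Plane Partitions}

Write $f_k:=(q^k;q^k)_\infty=\prod_{n\ge1}(1-q^{kn})$. Andrews and Paule \cite{AndrewsPaule} counted $k$-elongated plane partition diamonds by the sum of the entries at their links. For $k=2$ the counting function $d_2(n)$ is given by
\begin{align*}
D_2(q):=\sum_{n\ge0}d_2(n)q^n=\frac{f_2^2}{f_1^7}.
\end{align*}
They conjectured \cite[Section 7, Conjecture 3]{AndrewsPaule} that $3^\alpha$ divides $d_2(n)$ whenever it divides $8n-1$. Smoot \cite{Smoot} proved this, with one more factor of 3 for even $\alpha$. Our purpose is to give a much simpler proof of his results.

\subsection{A Brief History of the Problem}

The model for such results is Watson's proof \cite{Watson} of Ramanujan's congruences for $p(n)$ modulo powers of 5. There the generating functions are written as polynomials in a Hauptmodul, and the valuations of their coefficients are followed through repeated applications of $U_5$. Hirschhorn and Hunt \cite{HH} carried out this plan using only classical $q$-series identities.

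For $d_2(n)$ the generating functions live on $\mathrm{X}_0(6)$ and have poles at two cusps, so Smoot works in a localization of a polynomial ring. He proves two modular equations and six fundamental relations by way of cusp analysis, and derives from them 18 initial relations for a double induction. The resulting valuation bounds do not suffice by themselves. He supplements them with congruences for auxiliary coefficient arrays, and with a linear condition modulo 9 whose stability is checked by computer.

Da Silva, Hirschhorn, and Sellers \cite{dSHS} gave elementary proofs of several individual congruences, including the case $\alpha=1$. We know of no proof of the whole family other than Smoot's, and the family has been described as one that requires more than classical techniques \cite{SellersSmoot}; see also \cite{SmootClass}. Computer-assisted localization remains the method used for related families modulo powers of 5, 7, and 11 \cite{BS5,BS7,BS11,JSU}.

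\subsection{Main Theorem}

We prove the following.

\begin{theorem}[Smoot]\label{congthm}
If $n,\alpha\ge1$ and $8n\equiv1\pmod{3^\alpha}$, then $3^{2\lfloor\alpha/2\rfloor+1}$ divides $d_2(n)$.
\end{theorem}

As in \cite{Smoot}, this comes from a statement about generating functions. Put $\Phi_\alpha:=1/D_2(q^3)$ for odd $\alpha$ and $\Phi_\alpha:=1/D_2(q)$ for even $\alpha$, and for $\alpha\ge1$ let
\begin{align*}
L_\alpha:=\Phi_\alpha\sum_{8n\equiv1\bmod{3^\alpha}}d_2(n)q^{\lfloor n/3^\alpha\rfloor+1},\qquad x:=q\frac{f_2f_6^5}{f_1^5f_3}.
\end{align*}

\begin{theorem}\label{mainthm}
Let $\psi(\alpha):=\lfloor3^{\alpha+1}/8\rfloor$ and $\beta(\alpha):=2\lfloor\alpha/2\rfloor+1$. For every $\alpha\ge1$,
\begin{align*}
\frac{(1+9x)^{\psi(\alpha)}}{3^{\beta(\alpha)}}\cdot L_\alpha\in x(1+8x)\,\mathbb{Z}[x].
\end{align*}
\end{theorem}

With $\mathbb{Z}[x]$ on the right, this is the central theorem of \cite{Smoot}. For example, the expression for $L_1$ given there factors as
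\begin{align*}
L_1=\frac{3x(1+8x)^2(11+288x+1728x^2)}{1+9x}.
\end{align*}

We keep Smoot's functions $L_\alpha$ and $x$ and his two operators, and we follow valuations in Watson's manner. Two changes shorten the argument. First, we expand $L_\alpha$ as an infinite series in the functions $(1+8x)x^m$. Denominators then play no part in the 3-adic estimates, and the factor $1+8x$ makes the linear condition modulo 9 unnecessary. Second, in this basis $U_3$ has a closed formula (Theorem \ref{formula}), from which both the valuations and the denominators can be read off. It takes the place of all the recurrences and initial relations. The numerical work in the estimates comes down to three coefficients, $33$, $99$, and $18$, and one product of polynomials modulo 9.

The identities of Section \ref{theory} are classical. They are rearrangements of Ramanujan's identities for the cubic continued fraction \cite[Chapter 20, Entry 1]{Berndt}, \cite{HHChan}. That continued fraction and the underlying theta functions have been applied to other families modulo powers of 3, for instance by H.-C. Chan \cite{HCChan} and by Chern and Tang \cite{ChernTang}. Theorem \ref{formula} has the shape of a Lagrange inversion formula, and is in the spirit of the explicit descriptions of $U_p$ in genus 0 by Smithline \cite{Smithline} and by Buzzard and Calegari \cite{BC}. Apart from the triple product identity, everything we use is proved below.

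In Section \ref{theory} we set up the operators and express everything through one series $s$. In Section \ref{structure} we prove the formula for $U_3$ and draw its consequences. Section \ref{main} contains the induction.

\section{Basic Theory}\label{theory}

\subsection{Preliminaries}

All series are formal, and $\nu$ denotes the 3-adic valuation, with $\nu(0)=\infty$. The operator
\begin{align*}
U_3\Big(\sum_n a_nq^n\Big):=\sum_n a_{3n}q^n
\end{align*}
acts on Laurent series and satisfies
\begin{align}
U_3\big(f(q^3)g(q)\big)=f(q)\,U_3\big(g(q)\big).\label{pull}
\end{align}
Jacobi's triple product identity \cite[Chapter 16, Entry 19]{Berndt} states that
\begin{align*}
\sum_{n\in\mathbb{Z}}a^{n(n+1)/2}b^{n(n-1)/2}=(-a;ab)_\infty(-b;ab)_\infty(ab;ab)_\infty.
\end{align*}
We need it only for two well-known dissections.

\begin{lemma}\label{dissect}
We have
\begin{align*}
\frac{f_1^2}{f_2}=\frac{f_9^2}{f_{18}}-2q\frac{f_3f_{18}^2}{f_6f_9},\qquad
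\frac{f_2^2}{f_1}=\frac{f_6f_9^2}{f_3f_{18}}+q\frac{f_{18}^2}{f_9}.
\end{align*}
\end{lemma}

\begin{proof}
Separating $n\in\mathbb{Z}$ into residue classes modulo 3 gives
\begin{align*}
\sum(-1)^nq^{n^2}&=\sum(-1)^nq^{9n^2}-2q\sum(-1)^nq^{9n^2+6n},\\
\frac12\sum q^{n(n+1)/2}&=\sum q^{3n(3n+1)/2}+\frac q2\sum q^{9n(n+1)/2}.
\end{align*}
Apply the triple product identity to each sum.
\end{proof}

\subsection{Proof Setup}

Following \cite{Smoot}, we put $L_0:=1$ and
\begin{align*}
\mathcal{A}:=q\frac{D_2(q)}{D_2(q^9)}=q\frac{f_2^2f_9^7}{f_1^7f_{18}^2},\qquad U^{(0)}(f):=U_3(\mathcal{A}f),\qquad U^{(1)}(f):=U_3(f).
\end{align*}

\begin{lemma}\label{step}
For $\alpha\ge0$, we have $L_{\alpha+1}=U^{(0)}(L_\alpha)$ if $\alpha$ is even, and $L_{\alpha+1}=U^{(1)}(L_\alpha)$ if $\alpha$ is odd.
\end{lemma}

\begin{proof}
Let $\delta_\alpha:=(9^{\lceil\alpha/2\rceil}-1)/8$ and $G_\alpha:=\sum_n d_2(3^\alpha n-\delta_\alpha)q^n$, where $d_2$ vanishes at negative integers. For $\alpha\ge1$ we have $0<\delta_\alpha<3^\alpha$ and $-8\delta_\alpha\equiv1\pmod{3^\alpha}$, so $L_\alpha=\Phi_\alpha G_\alpha$. This also holds for $\alpha=0$.

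If $\alpha$ is odd, then $\delta_{\alpha+1}=\delta_\alpha$, so $G_{\alpha+1}=U_3(G_\alpha)$, while $L_\alpha=G_\alpha/D_2(q^3)$. If $\alpha$ is even, then $\delta_{\alpha+1}=\delta_\alpha+3^\alpha$, so $G_{\alpha+1}=U_3(qG_\alpha)$, while $\mathcal{A}L_\alpha=qG_\alpha/D_2(q^9)$. In both cases \eqref{pull} finishes the proof.
\end{proof}

\subsection{Our Parameter}

Define
\begin{align*}
t:=q\frac{f_3f_{18}^3}{f_6f_9^3},\qquad s:=\frac{t}{1-2t},\qquad P:=1+6s+12s^2,\qquad Q:=1+3s+3s^2,
\end{align*}
and write $X:=x(q^3)$. Every exponent of $q$ in $t$ is $1$ modulo 3. Both $s$ and $x$ lie in $q+q^2\mathbb{Z}[[q]]$, so $\mathbb{Z}[[q]]=\mathbb{Z}[[s]]=\mathbb{Z}[[x]]$. We write $[s^k]h$ for the coefficient of $s^k$ when $h$ is expanded in powers of $s$.

\begin{lemma}\label{param}
We have
\begin{gather}
\mathcal{A}=\frac{s(1+2s)^4}{1+3s},\label{Aid}\\
X=\frac{t^3}{1-8t^3}=\frac{s^3}{P},\qquad 1+9X=\frac{(1+3s)Q}{P},\label{Xid}\\
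1+9x=(1+3s)^3,\qquad x=sQ,\qquad 1+8x=(1+2s)P.\label{xid}
\end{gather}
\end{lemma}

\begin{proof}
Divide each identity of Lemma \ref{dissect} by the first term on its right side. This gives
\begin{align*}
1-2t=\frac{f_1^2f_{18}}{f_2f_9^2},\qquad 1+t=\frac{f_2^2f_3f_{18}}{f_1f_6f_9^2},
\end{align*}
and hence
\begin{align}
s=\frac{t}{1-2t}=q\frac{f_2f_3f_{18}^2}{f_1^2f_6f_9},\qquad
1+2s=\frac1{1-2t}=\frac{f_2f_9^2}{f_1^2f_{18}},\qquad
1+3s=\frac{1+t}{1-2t}=\frac{f_2^3f_3}{f_1^3f_6}.\label{products}
\end{align}
Multiplying these products gives \eqref{Aid}.

Let $\zeta$ be a primitive cube root of unity. The multiplicative map $g(q)\mapsto g(q)g(\zeta q)g(\zeta^2q)$ sends $f_k$ to $f_k^3$ if $3\mid k$, and to $f_{3k}^4/f_{9k}$ otherwise. Since $t(\zeta q)=\zeta t(q)$, it sends $a+bt$ to $a^3+b^3t^3$ for constants $a,b$. Applying it to the first and third identities of \eqref{products}, we get
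\begin{align*}
\frac{t^3}{1-8t^3}=q^3\frac{f_6f_{18}^5}{f_3^5f_9}=X,\qquad
1+9X=\frac{1+t^3}{1-8t^3}=\frac{f_6^9f_9^3}{f_3^9f_{18}^3}=\big(1+3s(q^3)\big)^3.
\end{align*}
Substituting $t=s/(1+2s)$ in the first gives $X=s^3/P$, and $P+9s^3=(1+3s)Q$ completes \eqref{Xid}. Replacing $q^3$ by $q$ in the second gives $1+9x=(1+3s)^3$, and the rest of \eqref{xid} follows by expanding.
\end{proof}

\section{Algebra Structure}\label{structure}

\subsection{A Closed Formula for $U_3$}

\begin{theorem}\label{formula}
For every $h\in\mathbb{Z}[[s]]$,
\begin{align}
U_3\big((1+2s)h\big)=(1+8x)\sum_{j\ge0}x^j\cdot[s^{3j}]\big(hP^j\big).\label{key}
\end{align}
\end{theorem}

\begin{proof}
The series $s^{-i}X^k=s^{3k-i}P^{-k}$, with $i\in\{0,1,2\}$ and $3k\ge i$, have leading terms $1,s,s^2,\dots$. Every $h$ is therefore an infinite integer combination of them. Both sides of \eqref{key} are linear and $q$-adically continuous in $h$, so we may take $h=s^{-i}X^k$. We show that both sides then equal $(1+8x)x^k$ if $i=0$, and $0$ otherwise.

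By \eqref{pull}, the left side is $x^kU_3\big((1+2s)s^{-i}\big)$. For $i=0,1,2$, the series $(1+2s)s^{-i}$ equals
\begin{align*}
\frac1{1-2t},\qquad\frac1t,\qquad\frac1{t^2}-\frac2t,
\end{align*}
respectively. Now $U_3(t^n)=0$ unless $3\mid n$. So $U_3$ annihilates the last two, and sends the first to $U_3\big(1/(1-8t^3)\big)=U_3(1+8X)=1+8x$.

On the right side we have $[s^{3j}](hP^j)=[s^{3(j-k)+i}]P^{j-k}$. This vanishes for $j<k$, because the exponent of $s$ is negative. It vanishes for $j>k$, because $P^{j-k}$ has degree $2(j-k)$. For $j=k$ it is $1$ if $i=0$, and $0$ otherwise.
\end{proof}

\begin{corollary}\label{denominator}
If $n\ge0$ and $f\in\dfrac{1+2s}{(1+3s)^n}\,\mathbb{Z}[s]$, then $U_3(f)\in\dfrac{1+8x}{(1+9x)^n}\,\mathbb{Z}[x]$.
\end{corollary}

\begin{proof}
Write $f=(1+2s)H/(1+3s)^n$ with $H\in\mathbb{Z}[s]$. By \eqref{pull}, \eqref{Xid}, and \eqref{key},
\begin{align*}
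(1+9x)^nU_3(f)=U_3\big((1+2s)HQ^nP^{-n}\big)=(1+8x)\sum_{j\ge0}x^j\cdot[s^{3j}]\big(HQ^nP^{j-n}\big).
\end{align*}
For large $j$, the series $HQ^nP^{j-n}$ is a polynomial of degree $\deg H+2j<3j$, so the sum is finite.
\end{proof}

\subsection{The Action of $U^{(i)}$}

For $m\ge1$ put
\begin{align*}
e_m:=(1+8x)x^m=(1+2s)\,s^mQ^mP,
\end{align*}
where the second form comes from \eqref{xid}.

\begin{lemma}\label{matrix}
For $m\ge1$ we have
\begin{align*}
U^{(1)}(e_m)=\sum_{j\ge1}a(m,j)e_j,\qquad U^{(0)}(e_m)=\sum_{j\ge1}b(m,j)e_j,\qquad L_1=\sum_{j\ge1}\ell(j)e_j,
\end{align*}
with integer coefficients satisfying
\begin{align}
a(m,j)&=[s^{3j}]\ s^m\cdot Q^mP^{j+1}, & \nu\big(a(m,j)\big)&\ge\frac{3j-m}{2},\label{aeq}\\
b(m,j)&=[s^{3j}]\ s^{m+1}(1+2s)^4\cdot\frac{Q^mP^{j+1}}{1+3s}, & \nu\big(b(m,j)\big)&\ge\frac{3j-m-5}{2},\label{beq}\\
\ell(j)&=[s^{3j}]\ s(1+2s)^3\cdot\frac{P^j}{1+3s}, & \nu\big(\ell(j)\big)&\ge\frac{3j-4}{2}.\label{leq}
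\end{align}
\end{lemma}

\begin{proof}
The formulas come from applying \eqref{key} to $e_m$, $\mathcal{A}e_m$, and $\mathcal{A}$, using \eqref{Aid} and $L_1=U_3(\mathcal{A})$. These three series are divisible by $s$, so there is no term with $j=0$.

The series $g\in\mathbb{Z}[[s]]$ with $\nu([s^k]g)\ge k/2$ for all $k$ form a ring, and this ring contains $P$, $Q$, and $1/(1+3s)$. If $g$ lies in it and $H\in\mathbb{Z}[s]$ has degree $d$, then $\nu\big([s^{3j}](H\cdot g)\big)\ge(3j-d)/2$. The three bounds are the cases $d=m$, $d=m+5$, and $d=4$.
\end{proof}

\section{Main Theorem}\label{main}

The whole induction takes place in the additive group
\begin{align*}
\mathcal{V}:=\Big\{\sum_{m\ge1}c_me_m\ :\ c_m\in\mathbb{Z}\text{ for all }m,\ \text{ and }\ \nu(c_m)\ge\frac m2\text{ for }m\ge3\Big\}.
\end{align*}
The sums may be infinite. Since $q^m$ divides $e_m$, our operators can be applied to them term by term. The coefficients of any member of $\mathcal{V}$ satisfy
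\begin{align}
\nu(c_m)\ge\frac m2-1\qquad\text{for all }m\ge1.\label{weak}
\end{align}

\begin{theorem}\label{even}
If $f\in\mathcal{V}$, then $U^{(0)}(f)\in\mathcal{V}$.
\end{theorem}

\begin{proof}
Let $f=\sum c_me_m$. The coefficient of $e_j$ in $U^{(0)}(f)$ is the finite sum $\sum_mc_mb(m,j)$. It suffices to show that each term has valuation at least $j/2$ when $j\ge3$.

For $j\ge4$, \eqref{beq} and \eqref{weak} give valuation at least $(3j-7)/2\ge j/2$.

For $j=3$, \eqref{beq} reads $\nu(b(m,3))\ge2-m/2$. This is enough for $m=1$, and also for $m\ge3$, where $\nu(c_m)\ge m/2$. Only $m=2$ remains. Since $P\equiv Q\equiv1\pmod3$, we have
\begin{align*}
Q^2P^4\equiv1+2(3s+3s^2)+4(6s+12s^2)\equiv1+3s\pmod9.
\end{align*}
Therefore $b(2,3)\equiv[s^9]\,s^3(1+2s)^4=0\pmod9$.
\end{proof}

\begin{theorem}\label{odd}
If $f\in\mathcal{V}$, then $U^{(1)}(f)\in9\mathcal{V}$.
\end{theorem}

\begin{proof}
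Let $f=\sum c_me_m$. By \eqref{aeq} and \eqref{weak}, the coefficient $\sum_mc_ma(m,j)$ of $e_j$ in $U^{(1)}(f)$ has valuation at least $3j/2-1$. This bound equals $2$ for $j=2$, and is at least $j/2+2$ for $j\ge3$, as required.

For $j=1$ we use $P^2=1+12s+60s^2+\cdots$. The coefficient of $e_1$ is
\begin{align*}
c_1\cdot[s^2](QP^2)+c_2\cdot[s](Q^2P^2)+c_3=99c_1+18c_2+c_3.
\end{align*}
It is divisible by 9, because $\nu(c_3)\ge3/2$ means that $9\mid c_3$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{congthm} and \ref{mainthm}]
By \eqref{leq},
\begin{align*}
\ell(1)=[s^2]\,\frac{1+12s+60s^2}{1+3s}=33,\qquad\nu(\ell(2))\ge1,\qquad\nu(\ell(j))\ge\frac j2+1\quad(j\ge3).
\end{align*}
Thus $L_1\in3\mathcal{V}$. By Lemma \ref{step} and Theorems \ref{even} and \ref{odd}, the step from $L_\alpha$ to $L_{\alpha+1}$ gains a factor of 9 when $\alpha$ is odd, and loses nothing when $\alpha$ is even. Hence, for all $\alpha\ge1$,
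\begin{align}
L_\alpha\in3^{\beta(\alpha)}\mathcal{V}\subseteq3^{\beta(\alpha)}x(1+8x)\,\mathbb{Z}[[x]].\label{divisible}
\end{align}
Multiplying by $1/\Phi_\alpha\in\mathbb{Z}[[q]]$ proves Theorem \ref{congthm}.

Next we show by induction that
\begin{align}
L_\alpha\in\frac{1+8x}{(1+9x)^{\psi(\alpha)}}\,\mathbb{Z}[x].\label{rational}
\end{align}
Since $\psi(1)=1$, the case $\alpha=1$ is Corollary \ref{denominator} with $f=\mathcal{A}$. If \eqref{rational} holds for $\alpha$, then \eqref{xid} and \eqref{Aid} give
\begin{align*}
L_\alpha\in\frac{1+2s}{(1+3s)^{3\psi(\alpha)}}\,\mathbb{Z}[s],\qquad
\mathcal{A}L_\alpha\in\frac{1+2s}{(1+3s)^{3\psi(\alpha)+1}}\,\mathbb{Z}[s].
\end{align*}
Now $\psi(\alpha)$ equals $(3^{\alpha+1}-1)/8$ for odd $\alpha$ and $(3^{\alpha+1}-3)/8$ for even $\alpha$. So $\psi(\alpha+1)$ equals $3\psi(\alpha)$ in the first case and $3\psi(\alpha)+1$ in the second. Lemma \ref{step} and Corollary \ref{denominator} then give \eqref{rational} for $\alpha+1$.

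Finally, consider the expansion of $(1+9x)^{\psi(\alpha)}L_\alpha/(1+8x)$ in powers of $x$. It is a polynomial by \eqref{rational}, and it lies in $3^{\beta(\alpha)}x\,\mathbb{Z}[[x]]$ by \eqref{divisible}. This proves Theorem \ref{mainthm}.
\end{proof}

\begin{remark}
The factor $1+8x$ accounts for the linear condition in \cite{Smoot}. Write the polynomial of Theorem \ref{mainthm} as $\sum_{m\ge1}\gamma_mx^m$. Smoot's induction keeps $9\mid\gamma_m$ for $m\ge4$, and for odd $\alpha$ it must also keep $\gamma_1+\gamma_2+\gamma_3\equiv0\pmod9$. Since $-1/8\equiv1\pmod9$, this last condition is the reduction modulo 9 of the vanishing of the polynomial at $x=-1/8$. That point is the cusp $1/3$ of $\mathrm{X}_0(6)$, where Smoot had already recorded that $L_1$ has positive order.
\end{remark}

\end{document}
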